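\documentclass[prd,preprintnumbers]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\title{A note on tracker dark energy induced by D-brane motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we derive tracker dark energy from the motion of a D3-brane in a warped conifold with a stabilized volume modulus. The model has gaugino condensates on two stacks of $n$ and $n'$ D7-branes. The first stack fixes the volume and leaves the D3-brane a flat valley with stable transverse directions. If $n$ and $n'$ obey one integer relation, the terms by which supersymmetry breaking would spoil the flatness cancel exactly in the leading-order effective theory. The second stack then generates a potential $\phi^{-\alpha}$ with $\alpha=4(n-n')/n'$. The model has a tracker solution, which erases the initial conditions up to a phase, and a de Sitter attractor. The vacuum energy must be tuned, but the shape of the potential need not be. We also show that the de Sitter attractor reported earlier for a single condensate does not survive a treatment of all the fields.
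\end{abstract}

\maketitle

\section{Introduction}

Observations of distant supernovae \cite{SN} established that the cosmic expansion is speeding up. The dark energy responsible makes up about seventy percent of the present density. It behaves much like a cosmological constant, although recent data leave room for a slow evolution \cite{DESI}.

The simplest evolving candidate is a light scalar field. Its history depends on its initial conditions unless there is a tracker solution, as there is for inverse power potentials \cite{RP,LS,SWZ}. Such potentials occur in supersymmetric gauge theories \cite{Bin}, but supersymmetry breaking normally destroys them by giving the field a mass of order the gravitino mass $m_{3/2}$ \cite{KL,BM}. In four-dimensional supergravity a postulated shift symmetry can preserve the inverse power \cite{BBMD}. Sequestering removes the soft mass but leaves a large term linear in the superpotential, and the sequestered models of Ref.~\cite{CM} rely on a tuned plateau and on initial conditions.

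In string theory the moduli must be fixed as well. In type IIB compactifications with warped throats \cite{KS}, fluxes fix the dilaton and complex structure \cite{GKP}, a gaugino condensate on D7-branes fixes the volume, and an anti-D3-brane raises the vacuum energy \cite{KKLT}. The condensate depends on the position of any mobile D3-brane \cite{BDKMMM}, so the potential for that brane can be computed \cite{KKLMMT,BDKM}. Recent accounts of dark energy in string theory are given in Refs.~\cite{And,Cic}.

Chingangbam and Deshamukhya \cite{CD} used the potential of Ref.~\cite{BDKM} for dark energy. In a single-field approximation they tuned both its flatness and its height, and reported a de Sitter attractor. They found no tracker, so the initial conditions had to be adjusted too. Other D3-brane models do have attractor solutions \cite{MY,KWZ}, but their potentials are chosen and not derived from moduli stabilization.

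In this note we remove the tuning of the flatness and of the initial conditions by adding a second condensate and changing the embedding of the first. The key step extends an observation of Choi, Jeong, Kobayashi and Okumura \cite{CJKO}: the soft term of a nonperturbative Higgs mass cancels, to leading order in $1/\ln(1/m_{3/2})$, for a rational ratio of exponents. For a D3-brane we find a cancellation with no remainder, at any scaling dimension, and it can select an inverse power potential. We know of no earlier derivation of a D3-brane tracker from the moduli-stabilizing superpotential. Like Ref.~\cite{CD}, we work with the leading-order four-dimensional theory on the singular conifold. The reduced Planck mass is set to one.

\section{Effective field description}

The light fields are the volume modulus $\rho$ and the position of the D3-brane on the conifold $\sum_{i=1}^4z_i^2=0$. The K\"ahler potential is \cite{DG,BDKM}
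\be
K=-3\ln U,\qquad U=\rho+\bar\rho-\gamma k,\qquad k=\tfrac32r^2,\qquad r^3=\sum_i|z_i|^2 ,
\ee
where $\gamma>0$ is a constant. For any superpotential $W$, Eqs.~(2.13), (2.19) and (2.20) of Ref.~\cite{BDKM} give
\be\label{V}
3U^2V=(\rho+\bar\rho)|W_\rho|^2-6\,\re(\overline WW_\rho)+2\,\re(\overline{W_\rho}\,EW)+\frac1\gamma|\partial W|^2+3D .
\ee
Here $E=\frac32\sum_iz_i\partial_{z_i}$ generates dilations, $|\partial W|^2$ is the squared norm of the brane derivatives in the metric $\partial\bar\partial k$, and $D$ is the anti-brane term. A stack of $n$ D7-branes on the divisor $f=0$ contributes $Af^{1/n}e^{-a\rho}$ to $W$, with $a=2\pi/n$ \cite{BDKMMM}.

We first explain why the model of Ref.~\cite{CD} has to be changed. It has one condensate with the Kuperstein embedding $f=1-z_1/\mu$ \cite{Kup}, and $D=D_0-D_1/r^4$ includes the Coulomb attraction to the anti-brane. Dark energy requires $V\simeq0$ on the scale of moduli stabilization, so consider a critical point with $V=0$. There $V$ and $U^2V$ have proportional Hessians. At fixed $a\rho-\frac1n\ln f$, the right side of (\ref{V}) is a constant plus a positive multiple of
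\be
Y=\ln|f|^2-2\,\re\frac{Ef}{f}+\frac{|\partial f|^2}{2\pi\gamma|f|^2}-{\cal C}s^{-8/3},
\ee
where $s=(r/r_\mu)^{3/2}$, $r_\mu^3=2\mu^2$, and ${\cal C}\ge0$ is proportional to $D_1$. The region between the tip and the D7-branes is $0<s<1$.

Put $\zeta=z_1/\mu$, so that $|\zeta|\le s$, and let $G=|1-\zeta|^2$ and $c=1/(4\pi\gamma r_\mu^2)$. Since $|\partial z_1|^2=r(1-|z_1|^2/2r^3)$ \cite{BDKM},
\be
Y=\ln G+3\,\re\frac{\zeta}{1-\zeta}+\frac{c\,s^{2/3}}{G}\Big(4-\frac{|\zeta|^2}{s^2}\Big)-{\cal C}s^{-8/3}.
\ee
This increases with $s$ at fixed $\zeta$, so critical points have $|\zeta|=s$. On that surface
\be
Y=\ln G+\frac{Q}{G}-\frac32-{\cal C}s^{-8/3},\qquad Q=\tfrac32(1-s^2)+3c\,s^{2/3}.
\ee
If $\zeta$ is not real, $(G,s)$ are local coordinates and $\partial_s^2Y<0$. If $\zeta=+s$, then $G=(1-s)^2<Q$, so $\partial_GY<0$ and the phase of $\zeta$ is tachyonic.

There remains the line $\zeta=-s$ used in Ref.~\cite{CD}. Write $h=1-2s$ and $q=2cs^{-1/3}-1-s$. The phase is not tachyonic precisely when
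\be
\Theta\equiv2(Q-G)=3sq+(1+s)h\ge0 .
\ee
Along this line $\partial_sY=hq/(1+s)^3+\frac83{\cal C}s^{-11/3}$, so a critical point has $hq\le0$. Eliminating ${\cal C}$ there gives
\be
\partial_s^2Y=\frac{2(5-s)\,hq-(1+4s)\,\Theta}{3s(1+s)^4}.
\ee
For $\Theta\ge0$ this is strictly negative unless $h=q=0$, which requires ${\cal C}=0$ and $c=3\cdot2^{-7/3}$.

Apart from that single degenerate case, every zero-energy critical point with $s<1$ therefore has a tachyon. By continuity the same holds at sufficiently small $|V|$, on any compact range of positions and parameters that avoids the degenerate case. The tachyonic mass is set by moduli stabilization and does not vanish with $H$. The model of Ref.~\cite{CD} has $D_1>0$, so in this region it has no de Sitter attractor at the dark energy scale. Inflation in the same model, which occurs at much larger $V$, is not affected.

We now turn to the new model. Use the coordinates $u_{1,2}=(z_1\pm iz_2)/\sqrt2$ and $u_{3,4}=(iz_4\pm z_3)/\sqrt2$, in which the conifold is $u_1u_2=u_3u_4$ and $r^3=\sum|u_i|^2$. We take
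\be\label{W}
W=W_0+A\Big(1-\frac{u_1u_2}{\mu^2}\Big)^{1/n}e^{-2\pi\rho/n}+B\,\big(u_3^{2\ell}+u_4^{2\ell}\big)^{1/n'}e^{-2\pi\rho/n'} ,
\ee
with $\ell$ a positive integer, $A>0$ and $W_0<0$. The first stack has the Karch--Katz embedding \cite{KK}. The second wraps a cycle of the same volume and passes through the tip. The anti-brane sits in another throat, as allowed in Ref.~\cite{BDKM}, and $D$ is taken to be constant.

The isometry $(u_1,u_2)\to-(u_1,u_2)$ preserves $W$. The complex line
\be
u_1=u_2=u_4=0,\qquad u_3\ne0,
\ee
is fixed by it and is therefore an exact truncation of the field equations. We call this line the valley. On it the first condensate does not depend on the brane position. Such ``delta-flat'' directions and their angular stability have been studied in the context of inflation \cite{BCDF,BDKM,CGKT}.

Define $\omega>0$ and $\Lambda$ by
\be
|W_0|=\tfrac13(2\omega+5)\Lambda,\qquad \Lambda=Ae^{-\omega},
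\ee
which is possible for any small $|W_0|/A$. Write $a\rho=\omega+\tau$ with $\tau=x+iy$, and put $3D=a\Lambda^2(2\omega+4+\delta)$. On the valley we use $\Phi=\phi e^{i\theta}\propto u_3^{2/3}$, normalized by $\gamma k=\omega\phi^2/3a$, so that $E=\Phi\partial_\Phi$. Then
\be
W=\Lambda\Big[-\frac{2\omega+5}{3}+e^{-\tau}+\epsilon\,e^{-\beta\tau}\Big],\qquad
\epsilon=\epsilon_0\Phi^\Delta,\qquad \beta=\frac{n}{n'},\qquad \Delta=\frac{3\ell}{n'} ,
\ee
where $\epsilon_0\propto B$ is made real by the choice of origin for $\theta$. Substitution in (\ref{V}) gives, with no approximation,
\be\label{Vex}
V=\frac{3m^2}{2\omega}\,\frac{P_0+P_1+P_2}{(S+x/\omega)^2},\qquad S=1-\frac{\phi^2}{6},\qquad m^2=\frac{a^3\Lambda^2}{18\,\omega},
\ee
where
\bea
P_0&=&(2\omega+6+2x)e^{-2x}-2(2\omega+5)e^{-x}\cos y+2\omega+4+\delta,\\
P_1&=&2\,\re\Big\{\epsilon\,e^{-\beta\tau}\Big[\big(\beta(2\omega+3+2x)+3-\Delta\big)e^{-\bar\tau}-\beta(2\omega+5)\Big]\Big\},\\
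P_2&=&e^{-2\beta x}\Big\{\big[\beta^2(2\omega+2x)+2\beta(3-\Delta)\big]|\epsilon|^2+J\Big\},\qquad J=\frac{3\Delta^2|\epsilon|^2}{\omega\phi^2}.
\eea
Expanding,
\be
P_0=\delta+(2\omega+3)x^2+(2\omega+5)y^2+O(|\tau|^3).
\ee
For $B=\delta=0$ the whole valley, with $\tau=0$, thus consists of Minkowski vacua. Supersymmetry is broken in them, with $m_{3/2}=m(1+1/\omega)$ at small $\phi$.

The second condensate lifts the valley through $J\propto\phi^{2\Delta-2}$, which is an inverse power if $\Delta<1$. It also produces the term
\be\label{lin}
P_1\big|_{\tau=0}=2\,(3-2\beta-\Delta)\,\re\epsilon .
\ee
When $J$ gives the brane a mass of order $H$, one has $J/|\epsilon|\sim H/m$. The term (\ref{lin}) would then dominate by the large factor $m/H$. However, its coefficient is independent of $\omega$ and depends only on integers. It vanishes if and only if
\be\label{res}
\Delta=3-2\beta,\qquad\text{that is,}\qquad 3n'-2n=3\ell .
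\ee
The case $\beta=0$ of (\ref{lin}) is the obstruction met in Ref.~\cite{CM}, which singles out $\Delta=3$. The case $\Delta=2$, $\beta=1/2$ corresponds to the cancellation in Ref.~\cite{CJKO}. From now on we impose (\ref{res}) with $n>n'$, so that $\Delta<1$.

Next we eliminate the volume. Let $\nu^2=|\delta|+J$, so that $\epsilon=O(\nu)$. With (\ref{res}),
\bea
P_1&=&-2\beta\big[(2\omega+3)\,x\,\re\epsilon+(2\omega+5)\,y\,\im\epsilon\big]+O(|\epsilon||\tau|^2),\\
P_2&=&(2\omega+4)\beta^2|\epsilon|^2+J+O(\nu^2|\tau|).
\eea
Completing the squares, we find for $\tau=O(\nu)$
\be\label{sq}
P_0+P_1+P_2=\delta+J+\beta^2\,\re\epsilon^2+(2\omega+3)(x-\beta\,\re\epsilon)^2+(2\omega+5)(y-\beta\,\im\epsilon)^2+O(\nu^3).
\ee
By the implicit function theorem, $V$ has a unique nearby minimum in $\tau$, at $\tau=\beta\epsilon+O(\nu^2)$. At small $\phi$ the volume and its axion have squared masses $2\omega(2\omega+3)m^2$ and $2\omega(2\omega+5)m^2$.

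After this minimization the remainder is analytic in $\delta$, $J$, $\epsilon$, $\bar\epsilon$ and $\phi^2$. Each of its terms that depends on $\Phi$ carries a factor $\epsilon$, $\bar\epsilon$, $J$ or $\phi^2$. Its derivatives under $\phi\partial_\phi$ and $\partial_\theta$ are therefore $O(\nu)(J+|\delta|\phi^2)$, so the neglected forces are smaller than the retained ones by $O(\nu)$.

The four real directions transverse to the valley are $u_1$ and $u_2$, with $u_4=u_1u_2/u_3$. They are odd under the isometry and do not mix with $\tau$ or $\Phi$. Set $B=\delta=0$. To second order in $u_1$ and $u_2$, the first condensate changes by the fraction $-u_1u_2/n\mu^2$. This has $\beta=1$ and $\Delta=3$, so its linear effect can be read off from (\ref{lin}). The transverse metric is $k_{1\bar1}=k_{2\bar2}=1/r$. Adding the term $|\partial W|^2/\gamma$, the numerator of (\ref{Vex}) changes by
\be
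\frac{2}{n\mu^2}\Big[\xi\big(|u_1|^2+|u_2|^2\big)+2\,\re(u_1u_2)\Big],\qquad \xi=\frac{r}{4\pi\gamma\mu^2}=\frac{\phi}{\phi_c}.
\ee
Here $\phi_c=n\omega\phi_\mu^3/9$, and $\phi_\mu$ is the value of $\phi$ at $r^3=4\mu^2$, the lowest point of the first stack. Dividing by the kinetic coefficient $3\gamma/Ur$ gives two pairs of modes with
\be
m_\pm^2=4m^2\,\xi(\xi\pm1)/S .
\ee
These are positive for $\phi>\phi_c$. On any closed interval in $(\phi_c,\sqrt6)$ they remain positive when $B$ and $\delta$ are small. The valley never meets the first stack, so $\phi$ may exceed $\phi_\mu$.

Six of the eight real fields are thus heavy. We put them in their minima, which is consistent when $H$ is far below their masses. Up to relative corrections $O(\nu)$, which are at most of order $\sqrt\omega H/m$, the remaining Lagrangian is
\be\label{L}
{\cal L}=-\frac{|\partial\Phi|^2}{2S^2}-V,\qquad
V=\frac{V_0+M\phi^{-\alpha}\big(1+\kappa\phi^2\cos2\Delta\theta\big)}{S^2},
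\ee
with
\be
\alpha=\frac{4(n-n')}{n'},\qquad V_0=\frac{3m^2\delta}{2\omega},\qquad M=\frac{9m^2\Delta^2\epsilon_0^2}{2\omega^2},\qquad \kappa=\frac{\omega\beta^2}{3\Delta^2}.
\ee
The factor $S^{-2}$ is the conformal coupling of Ref.~\cite{KKLMMT}. The gravitino mass appears in (\ref{L}) only through the freely adjustable amplitudes $V_0$ and $M$. We use $\Phi$ as the quintessence field below.

\section{Dark energy}

The potential (\ref{L}) is an inverse power at small $\phi$ and turns upward at larger $\phi$ when $V_0$ is large enough. The solutions of (\ref{res}) with $j=n-n'>0$ are
\be
n=3\ell+3j,\qquad n'=3\ell+2j,\qquad \alpha=\frac{4j}{3\ell+2j},
\ee
so every rational $\alpha$ between $0$ and $2$ occurs. The simplest choice is
\be\label{ex}
\ell=1,\qquad n=6,\qquad n'=5,\qquad \alpha=\tfrac45,\qquad \kappa=\tfrac43\omega .
\ee
The only continuous tuning is that of $D$, which sets $V_0$ to the dark energy scale.

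We add matter and radiation, minimally coupled as in Ref.~\cite{CD}. With $N$ the logarithm of the scale factor, $\rho_m\propto e^{-3N}$ and $\rho_r\propto e^{-4N}$. The Friedmann and field equations are
\bea
&&3H^2=\rho_\Phi+\rho_m+\rho_r,\qquad \rho_\Phi=\frac{|\dot\Phi|^2}{2S^2}+V,\label{F1}\\
&&\ddot\Phi+3H\dot\Phi+\frac{\bar\Phi\,\dot\Phi^2}{3S}+2S^2\partial_{\bar\Phi}V=0.\label{F2}
\eea

Consider first an era dominated by a fluid with equation of state $w_B=0$ or $1/3$, in which $\phi^2$, $\kappa\phi^2$ and $V_0/H^2$ are negligible. The inverse power has the familiar solution \cite{RP,LS}
\be\label{tr}
\phi_{\rm tr}=\Big(\frac{\alpha M}{\lambda H^2}\Big)^{1/(2+\alpha)}\propto e^{pN},\qquad
p=\frac{3(1+w_B)}{2+\alpha},\qquad \lambda=p\Big[p+\frac32(1-w_B)\Big].
\ee
The part of $\rho_\Phi$ in excess of $V_0$ then has
\be\label{wtr}
w_{\rm tr}=\frac{\alpha w_B-2}{2+\alpha},\qquad \Omega_{\rm tr}=\frac{p}{\alpha}\,\phi^2 .
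\ee
For (\ref{ex}), $w_{\rm tr}=-13/21$ in the radiation era and $-5/7$ in the matter era.

Write $\Phi=\phi_{\rm tr}\psi$, and let a prime denote $d/dN$. The field equation in such an era becomes
\be\label{psi}
\psi''+\chi\psi'+\lambda\big(1-|\psi|^{-\alpha-2}\big)\psi=0,\qquad \chi=2p+\tfrac32(1-w_B).
\ee
The function ${\cal E}=\frac12|\psi'|^2+\frac\lambda2|\psi|^2+\frac\lambda\alpha|\psi|^{-\alpha}$ has compact sublevel sets and obeys ${\cal E}'=-\chi|\psi'|^2$. By LaSalle's principle, every solution has
\be
X\equiv\big(|\psi|-1,\ |\psi|',\ \theta'\big)\to0 .
\ee
The linearized exponents are $-\chi$ and the roots of $z^2+\chi z+(2+\alpha)\lambda=0$. In the radiation era $p>1$, $\chi=2p+1$ and $\chi^2=4\lambda+1$. The roots are then complex, and all three exponents have real part below $-3/2$.

We now show that the full equations (\ref{F1}) and (\ref{F2}), including the backreaction of the field, inherit this behavior. Define $\phi_{\rm tr}$ by (\ref{tr}) with $3H^2$ replaced by $\rho_r$ and $w_B=1/3$. The terms omitted from (\ref{psi}) are controlled by $\rho_m/\rho_r\propto e^N$, by $V_0/\rho_r\propto e^{4N}$ and by $\phi_{\rm tr}^2\propto e^{2pN}$. At early times the exact system therefore reads
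\be
X'=F(X)+R(X,\theta,N),
\ee
where $F$ is the vector field of (\ref{psi}). On compact sets of $X$ with $\psi\neq0$, the function $R$ and its first derivatives are $O(e^N)$. Below, $C$ and $C_1$ denote constants independent of the starting time.

The bound on the exponents provides a Euclidean norm and a ball about $X=0$ in which
\be
(X-\tilde X)\cdot\big(F(X)-F(\tilde X)\big)\le-\tfrac32|X-\tilde X|^2 .
\ee
For a sufficiently early $N_0$, solutions in this ball stay in it while $N\le N_0$, and they satisfy
\be\label{one}
|X|'\le-\tfrac32|X|+Ce^N .
\ee
Two such solutions obey $|\theta-\tilde\theta|'\le C_1|X-\tilde X|$. The distance $d=C_1|X-\tilde X|+|\theta-\tilde\theta|$ therefore satisfies $d'\le Ce^Nd$, and
\be\label{two}
d(N)\le C\,d(N_1)\qquad\text{for }N_1\le N\le N_0 .
\ee
A solution launched from $X=0$, $\theta=\theta_0$ at time $N_1$ has $|X|+|\theta-\theta_0|\le Ce^N$, by (\ref{one}). By (\ref{two}), these solutions converge as $N_1\to-\infty$, and the limit is the only solution with $X\to0$ and $\theta\to\theta_0$ in the far past. This is the tracker. Its phase $\theta_0$ enters the equations only through the term $\kappa\phi^2$.

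Now take initial data $X(N_i)$ in any compact set with $\psi\ne0$. This allows overshoot or undershoot by any fixed factor, and any bounded radial and angular velocity. The flow (\ref{psi}) carries the set well inside the ball in a bounded number of e-folds, and for early enough $N_i$ the exact flow does so too. From then on (\ref{one}) gives
\be
|X|\le C\big(e^{-3(N-N_i)/2}+e^N\big).
\ee
At $N_1=3N_i/5$ this is $O(e^{3N_i/5})$. Compare the solution with the tracker of phase $\theta_0=\theta(N_1)$. By (\ref{two}), and by smooth dependence on initial data after $N_0$,
\be\label{track}
|\Phi-\Phi_{\rm tracker}|+|\Phi'-\Phi'_{\rm tracker}|=O\big(e^{3N_i/5}\big)
\ee
at any fixed later time, including the present. Apart from the phase, the initial conditions are forgotten as a power of the initial scale factor.

For the late-time behavior, assume
\be\label{V0}
V_0>6^{1-\alpha/2}\kappa M .
\ee
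Then $V$ is bounded below by a positive constant on $0<\phi<\sqrt6$, diverges at both ends, and is periodic in $\theta$. Since $\dot\rho_\Phi=-3H|\dot\Phi|^2/S^2$, every expanding solution remains in a compact set, with $H$ bounded away from zero. Matter and radiation redshift away, and by LaSalle's principle $\Phi$ approaches the critical set of $V$.

Critical points have $\cos2\Delta\theta=\pm1$. For the lower sign, $S^3\partial_\phi V=M\phi\,[\,2V_0/3M-{\cal G}(\phi)\,]$, where
\be
{\cal G}=\alpha\phi^{-2-\alpha}+\Big[\kappa(2-\alpha)-\frac{4+\alpha}{6}\Big]\phi^{-\alpha}+\frac{\kappa(2+\alpha)}{6}\phi^{2-\alpha}.
\ee
The function $\phi^{3+\alpha}\partial_\phi{\cal G}$ is quadratic in $\phi^2$, with a negative constant term and a positive leading term. Hence ${\cal G}$ falls from $+\infty$ and turns upward at most once. Moreover ${\cal G}(\sqrt6)=6^{-\alpha/2}(4\kappa-\frac23)$ is below $2V_0/3M$, by (\ref{V0}). There is therefore exactly one critical radius $\phi_*$, and it is a nondegenerate minimum in both directions.

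For the upper sign there are finitely many critical radii, all unstable in $\theta$. By the centre-stable manifold theorem they attract only a set of measure zero. Thus every expanding solution ends in de Sitter space, and almost every one ends at $\phi_*$, with $3H^2=V(\phi_*)$ and $w\to-1$.

It remains to check that this history fits where the description is valid. That means $\phi_c<\phi<\phi_{\rm UV}$, where $\phi_{\rm UV}\le2/\sqrt{N_{\rm flux}}$ is the end of a throat of D3 charge $N_{\rm flux}$ \cite{BMc}. Define
\be
\phi_0=\Big(\frac{3\alpha M}{2V_0}\Big)^{1/(2+\alpha)},
\ee
and decrease $M$ with $V_0$ and the fluid densities fixed. Condition (\ref{V0}) is then met, and $\phi_*/\phi_0\to1$. The ratio $\phi_{\rm tr}/\phi_0$ does not depend on $M$, and the estimates leading to (\ref{one}) and (\ref{two}) are uniform for small $\phi_0$. Up to $N_0$, therefore, $\phi/\phi_{\rm tr}$ is bounded above and away from zero.

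At $N_0$ it follows that $\rho_\Phi-V_0\le CV_0\phi_0^2$, and this persists because $\rho_\Phi$ decreases. For $\phi\le1$ we have $1+\phi^2/3\le S^{-2}\le3/2$, so that
\be
\frac{V-V_0}{V_0\phi_0^2}\ge\frac13\Big(\frac{\phi}{\phi_0}\Big)^2+\frac{2}{3\alpha}\Big(\frac{\phi}{\phi_0}\Big)^{-\alpha}-\frac{\kappa\phi_0^2}{\alpha}\Big(\frac{\phi}{\phi_0}\Big)^{2-\alpha}.
\ee
For small $\phi_0$ this confines $\phi/\phi_0$ to a fixed closed interval of positive numbers for all $N\ge N_0$. It also gives $1+w=O(\phi_0^2)$ there.

Given a compact set of initial data and an early $N_i$, we can thus choose $M$ small enough to keep the brane below $\phi_{\rm UV}$, and then $\mu$ small enough to keep it above $\phi_c$. Finally, $m$ can be raised far above $H(N_i)$ at fixed $\omega$ by scaling $A$ and $W_0$ together. All of these conditions are inequalities. For example, (\ref{ex}) with $\omega=30$, $\phi_0=10^{-2}$ and $\phi_\mu=10^{-4}$ has $\phi_c=2\times10^{-11}$. As $\phi_{\rm tr}\propto H^{-5/7}$, the valley is long enough for about twelve decades of tracking in $H$.

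The result has definite limits. By (\ref{wtr}), the tracking component stays subdominant in a sub-Planckian throat. The present acceleration is driven mainly by $V_0$, so neither the cosmological constant problem nor the coincidence problem is solved. The flatness of the valley and the cancellation (\ref{res}) are exact for the potential (\ref{V}) with constant $D$. They are not protected against $\alpha'$ and loop corrections or forces from the distant anti-brane, which would have to contribute less than $H^2$ to the squared mass of the brane. We have also treated $B$ and $\mu$ as free parameters and have not constructed a compact manifold containing the two stacks.

To sum up, a D3-brane in a stabilized throat can have a tracker solution even when $m_{3/2}\gg H$. A Karch--Katz condensate supplies a flat and transversely stable valley. A second condensate with $3n'-2n=3\ell$ lifts it to the inverse power potential (\ref{L}). This integer relation replaces the tuned flat region of Ref.~\cite{CD}, the tracker (\ref{track}) replaces the adjusted initial conditions, and the de Sitter attractor is stable in all eight real directions of the volume modulus and the brane position.

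\end{document}
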